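\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage{natbib}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{protocol}{Protocol}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\ld}{\mathrm{Ldim}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\BR}{\mathsf{BR}}
\newcommand{\Nout}{N_{\mathrm{out}}}
\newcommand{\Nin}{N_{\mathrm{in}}}
\newcommand{\kout}{k_{\mathrm{out}}}
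\newcommand{\kin}{k_{\mathrm{in}}}
\newcommand{\revealed}{\mathsf{Revealed}\text{-}\mathsf{Std}}
\newcommand{\hidden}{\gamma\text{-}\mathsf{Weighted}}
\newcommand{\Rrev}{\mathcal{R}^{\mathrm{rev}}_T}
\newcommand{\Rhid}{\mathcal{R}^{\gamma}_T}
\newcommand{\Robl}{\mathcal{R}^{\gamma,\mathrm{obl}}_T}

\title{When Can Decision-Makers Afford to Hide Classifiers\\ in Online Strategic Classification?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online strategic classification, agents move along a manipulation graph to obtain positive predictions, and the decision-maker sees only their manipulated features. The decision-maker can reveal each classifier, or hide it and let agents respond to a discounted average of earlier ones. We characterize agnostic learnability by randomized algorithms under both policies. Let $D$ be the Littlestone dimension of the labelings that the hypothesis class induces after manipulation. With revealed classifiers, the minimax regret over $T\ge D$ rounds lies between $\Omega(\sqrt{DT})$ and $O(\sqrt{DT\log(eT/D)})$ for every class and every graph, and the logarithm is sometimes necessary. The lower bound holds under any disclosure policy. With hidden classifiers and finite out-neighborhoods, sublinear regret against adaptive adversaries is possible if and only if $D$ is finite and every agent has a \emph{dominant manipulation}, a move that is optimal whichever hypothesis is in force. This condition already fails for two hypotheses on three nodes. Against oblivious adversaries, hiding raises the worst-case regret on bounded-degree graphs to $\widetilde\Theta((D/(1-\gamma))^{1/3}T^{2/3})$, where $\gamma$ is the agents' discount factor.
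\end{abstract}

\section{Introduction}\label{sec:intro}
People who are subject to a classifier adapt to it \citep{bruckner,hardt}. A borrower can rearrange accounts before applying for a loan, and a student can choose courses with an admission rule in mind. The lender or the college then has to learn from records that its own decisions have distorted.

We study this problem in the online model of \citet{aby}. Feasible manipulations are the edges of a graph on the feature space \citep{zhang}. In each round the decision-maker deploys a classifier, an agent moves to a neighboring node, and the decision-maker observes that node and the agent's true label. The goal is to compete with the best fixed hypothesis in a class $\cH$, evaluated on the agents' responses to that hypothesis.

\citet{sxy} asked whether it helps to keep the classifier secret. Their agents see only past classifiers and respond to a $\gamma$-discounted average of them. They showed that, on certain instances, secrecy multiplies the mistake bound by the in-degree of the graph or by $(1-\gamma)^{-1}$. Their analysis assumes a deterministic learner and a hypothesis that makes no errors. They left randomized learners and the agnostic setting open, noting that no characterization was known there even for revealed classifiers. Without one, the two policies cannot be compared on a given problem. We therefore ask:
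\begin{center}
\textbf{Which problems are learnable when the classifier is revealed,\\ and which of them remain learnable when it is hidden?}
\end{center}

We answer both parts. For revealed classifiers, the only obstacle is the Littlestone dimension $D$ of the \emph{effective class}, which records the original feature vectors that each hypothesis ends up accepting. This dimension would govern a learner that saw each agent's true features and could decide on that agent directly. We show that losing both abilities costs at most a factor $O(\sqrt{\log T})$ in regret, even when the degrees are infinite.

For hidden classifiers there is a second obstacle. If even one agent's best move depends on the hypothesis being implemented, in the sense of Definition~\ref{def:dominant}, then every learner has linear regret against an adaptive adversary. So the decision-maker can afford secrecy only when agents have no need to know the secret.

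\paragraph{Our Contributions.}
\begin{itemize}
\item For revealed classifiers, we determine the minimax regret of every instance to be $\widetilde\Theta(\sqrt{DT})$, and we determine the worst case over instances of dimension $D$ up to a constant. As a consequence, full disclosure is always within $O(\sqrt{\log T})$ of the best disclosure policy.
\item For hidden classifiers and finite out-neighborhoods, we prove a dichotomy between $\widetilde\Theta(\sqrt T)$ and $\Theta(T)$ regret, with a criterion that does not depend on $\gamma$. We also show that the worst-case rate against oblivious adversaries is $T^{2/3}$ on bounded-degree graphs.
\item We show that linear regret persists when agents run standard learning algorithms, or form any other common ranking of the features from the past.
\end{itemize}

\subsection{Related Work}
Our results connect to three lines of research.

\paragraph{(I) Online learning on manipulation graphs.}
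\citet{aby} and \citet{cmms} bound the mistakes of deterministic learners in terms of the degree, and \citet{ayz} characterize the optimal deterministic mistake bound in the realizable case. Deterministic learners cannot in general attain sublinear agnostic regret. For randomized learners and finite classes, \citet{aby} obtain rates $T^{2/3}$ against oblivious adversaries and $T^{3/4}$ against adaptive ones. The closest work to ours is that of \citet{hms}. They achieve $O(\sqrt{T\log|\cH|})$ agnostic regret for finite classes, and $O(\sqrt{T\,\ld(\cH)\log\kout})$ mistakes for infinite classes in the realizable case, where $\kout$ is the maximum out-degree. These parameters can be infinite on learnable instances, and so they do not characterize learnability. Our upper bound is agnostic, needs no bound on $|\cH|$ or $\kout$, and is nearly tight on every instance. For small finite classes, their bound can be better by a factor $O(\sqrt{\log T})$.

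\paragraph{(II) Transparency and agent behavior.}
Offline models of secrecy and partial disclosure appear in \citet{ghalme} and \citet{bayesian}, and \citet{zrnic} consider agents who learn. Our hidden-classifier model is that of \citet{sxy}. An important precursor of our linear lower bounds is the fractional model of \citet{aby}, in which agents know the distribution of the current classifier but not its realization. They construct an instance with linear regret in that model. We let the agents' beliefs come from the history, and we identify exactly the instances on which linear regret occurs.

\paragraph{(III) Proper learning and partial feedback.}
Without manipulation, the minimax regret is $\Theta(\sqrt{T\,\ld(\cH)})$ \citep{bps,alon}. We build on proper learners for Littlestone classes \citep{hlm,cm} and on importance weighting \citep{auer}. Our feedback resembles apple tasting \citep{raman}, but here the features are censored and the label is not, and the learner cannot choose its predictions point by point. Our $T^{2/3}$ lower bound adapts the multi-scale random walk of \citet{ddkp}.

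\section{Model}\label{sec:model}
Let $\cX$ be an arbitrary feature space and $\cH\subseteq\{0,1\}^{\cX}$ a hypothesis class. An agent is a pair $(x,y)\in\cX\times\{0,1\}$. We call the prediction $1$ acceptance and the prediction $0$ rejection. The decision-maker, or learner, is randomized. We describe it by the conditional law of its next classifier given its past classifiers and observations. To avoid measurability questions, both players use discrete distributions.

\begin{protocol}
In each round $t=1,\dots,T$:
\begin{enumerate}
\item The learner chooses a distribution over classifiers in $\{0,1\}^\cX$.
\item The adversary chooses an agent $(x_t,y_t)$.
\item The learner draws $h_t$ from its distribution, and the agent moves from $x_t$ to $v_t$.
\item The learner observes $(v_t,y_t)$ and incurs loss $\ind{h_t(v_t)\ne y_t}$.
\end{enumerate}
\end{protocol}

An \emph{adaptive} adversary knows the algorithm and all earlier rounds. An \emph{oblivious} adversary fixes the agents in advance. Adversaries are adaptive unless we say otherwise.

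\paragraph{Manipulation Graph.}
The learner knows a directed graph $G$ on $\cX$ with a loop at every node. We write $\Nout[x]$ and $\Nin[x]$ for the out- and in-neighborhoods of $x$, and $\kout$ and $\kin$ for the suprema of their sizes. An agent at $x$ can move to any node of $\Nout[x]$. The \emph{effective classifier} of $h$ \citep{ayz}, the effective class, and its dimension are
\[
h^G(x)=\max_{v\in\Nout[x]}h(v),\qquad \cH^G=\{h^G:h\in\cH\},\qquad D=\ld(\cH^G).
\]
Here $\ld$ is the Littlestone dimension \citep{littlestone}: the largest depth of a complete binary tree, with points at its internal nodes and labels $0,1$ on the two edges below each, such that every root-to-leaf path is consistent with some function in the class. We set $\ld(\emptyset)=-1$ and exclude the trivial case $D=0$. Always $D\le\log_2|\cH|$, and $D=O(\ld(\cH)\log(2\kout))$ \citep{cmms}.

\paragraph{Agent Behavior Models.}
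For a score function $b$ on $\cX$, let $\BR_b(x)=\argmax_{v\in\Nout[x]}b(v)$. We use two models from \citet{sxy}.
\begin{itemize}
\item \textbf{($\revealed$)} The agent sees $h_t$. It stays at $x_t$ if $h_t^G(x_t)=0$, and otherwise moves to any node of $\BR_{h_t}(x_t)$.
\item \textbf{($\hidden$)} The agent sees only $h_1,\dots,h_{t-1}$. For a known $\gamma\in(0,1)$, it moves to any node of $\BR_{b_t}(x_t)$, where $b_t=\sum_{s<t}\gamma^{t-1-s}h_s$. Normalizing $b_t$ would not change the responses. We write $m=\lceil(1-\gamma)^{-1}\rceil$ for the agents' memory length and $\theta=\gamma^m\le 1/e$.
\end{itemize}

\paragraph{Learner's Objective.}
We do not assume that any hypothesis fits the data. The learner minimizes the expected Stackelberg regret
\[
\E\Big[\sum_{t=1}^T\ind{h_t(v_t)\neq y_t}-\min_{h\in\cH}\sum_{t=1}^T\ind{h^G(x_t)\ne y_t}\Big].
\]
For an instance $(\cH,G)$, let $\Rrev$ and $\Rhid$ be the minimax regret in the two models, with worst-case tie-breaking. Let $\Robl$ be the minimax regret in the $\hidden$ model against oblivious adversaries. For $D\le T$ we abbreviate
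\[
\Lambda=D\big(\ln(T/D)+7\big).
\]

\subsection{Summary of Results}
The table gives the bounds for $D\le T$. When $D=\infty$, regret is linear in every model.
\begin{center}\small
\begin{tabular}{llll}
\toprule
Quantity & Instances & Bound & Theorems\\
\midrule
$\Rrev$ & each instance & between $\frac14\sqrt{DT}$ and $9\sqrt{\Lambda T}$ & \ref{thm:rev-upper}, \ref{thm:universal}\\
$\Rrev$ & worst case & $\Theta(\sqrt{DT\log(eT/D)})$ & \ref{thm:rev-upper}, \ref{thm:log}\\
$\Rhid$ & all nodes have dominant moves & at most $2\sqrt{\Lambda T}+(D+2)m$ & \ref{thm:dom-upper}\\
$\Rhid$ & all others with finite out-neighborhoods & $\Omega_{\cH,G}(T)$ & \ref{thm:dom-lower}\\
$\Robl$ & worst case, bounded degree, $T\gtrsim Dm$ & $\widetilde\Theta((Dm)^{1/3}T^{2/3})$ & \ref{thm:obl-upper}, \ref{thm:obl-lower}\\
\bottomrule
\end{tabular}
\end{center}

\section{Revealed Classifiers with Randomized Learners}\label{sec:rev}
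It is convenient to work with the \emph{rejection class} $\cF=\{1-h^G:h\in\cH\}$, whose dimension is also $D$. For each $g\in\cF$ we fix a hypothesis $h_g\in\cH$ that induces it. With $\sigma_t=2y_t-1$, the loss of $h_g$ on a best-responding agent is
\begin{equation}\label{eq:loss}
(1-y_t)+\sigma_t\,g(x_t).
\end{equation}
For a distribution $P$ on $\cF$, we write $P(x)=\E_{g\sim P}\,g(x)$.

The learner faces two difficulties. It is guaranteed to see $x_t$ only when it rejects the agent. It also cannot run an arbitrary online algorithm for $\cF$, because the labeling that algorithm proposes may not be the effective classifier of any classifier.

\subsection{Upper Bound}
\begin{theorem}[Upper bound on $\Rrev$]\label{thm:rev-upper}
For every class $\cH$ and graph $G$ with $D\le T$, we have $\Rrev\le9\sqrt{\Lambda T}$. The learner deploys only members of $\cH$ and the all-negative classifier.
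\end{theorem}

We handle the first difficulty by importance weighting. An agent who is rarely rejected receives a large weight, but few of the hypotheses in play reject that agent. To make these two effects cancel, we need a regret bound whose quadratic term is proportional to the rejection probability. Because of the second difficulty, it must be achieved by a \emph{proper} learner.

Algorithm~\ref{alg:proper} does this. For nonempty $V\subseteq\cF$, let $f_V(x)$ be a label $b$ that maximizes $\ld(\{g\in V:g(x)=b\})$, and put $V^x=\{g\in V:g(x)\ne f_V(x)\}$. The definition of the dimension gives $\ld(V^x)<\ld(V)$. Let $\epsilon=D/T$. Call $V$ \emph{settled} if some finitely supported distribution $P_V$ on $V$ satisfies $|P_V(x)-f_V(x)|\le2\epsilon$ for all $x$. If $V$ is not settled, a minimax theorem supplies a finitely supported distribution $\mu_V$ on $\cX$ such that
\begin{equation}\label{eq:split}
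\Pr_{x\sim\mu_V}[g\in V^x]\ge\epsilon\qquad\text{for every }g\in V.
\end{equation}

\begin{algorithm}[ht]
\caption{Proper learner for signed, weighted examples}\label{alg:proper}
\begin{algorithmic}[1]
\STATE Keep a list of pairs $(V,\omega)$, initially $(\cF,1)$. Discard empty classes whenever they arise.
\FOR{$s=1,2,\dots$}
\WHILE{the list contains a pair $(V,\omega)$ with $V$ not settled}
\STATE \underline{Split}: replace it by the pairs $(V^x,\omega\mu_V(x))$ for $x$ in the support of $\mu_V$.
\ENDWHILE
\STATE \underline{Predict}: output $P_s$, the $\omega$-weighted average of the distributions $P_V$.
\STATE \underline{Update}: receive $(x_s,u_s)\in\cX\times[-1,1]$. Replace each pair $(V,\omega)$ by
$(V\setminus V^{x_s},\,\omega e^{-u_sb})$ and $(V^{x_s},\,\epsilon\omega e^{-u_s(1-b)})$, where $b=f_V(x_s)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:proper}
On every sequence of at most $T$ inputs, and for every $g\in\cF$, Algorithm~\ref{alg:proper} satisfies
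\[
\sum_s(u_s-u_s^2)P_s(x_s)-\sum_su_s\,g(x_s)\le\Lambda.
\]
\end{lemma}

The idea of either approximating $f_V$ by a mixture or splitting $V$ is due to \citet{cm}, who use it for realizable proper learning and build on \citet{hlm}. We split fractionally where they use an $\epsilon$-net, in the spirit of the fractional covers of \citet{alon}. We also keep both labels of each example, as in \citet{bps}.

Algorithm~\ref{alg:rev} passes each rejected agent to this learner. Exploring with a constant classifier follows \citet{aby} and \citet{hms}. The correction $-w_t^2$ lets us control the estimation error of all hypotheses at once against an adaptive adversary. The proofs of Lemma~\ref{lem:proper} and Theorem~\ref{thm:rev-upper} are in Appendices~\ref{app:proper} and~\ref{app:rev-upper}.

\begin{algorithm}[ht]
\caption{Learner for $\revealed$}\label{alg:rev}
\begin{algorithmic}[1]
\STATE Set $\eta=\sqrt{\Lambda/(5T)}$ and start Algorithm~\ref{alg:proper}.
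\FOR{$t=1,\dots,T$}
\STATE Let $P_t$ be the current output of Algorithm~\ref{alg:proper}.
\STATE With probability $2\eta$ deploy $h_t\equiv0$. Otherwise draw $g\sim P_t$ and deploy $h_t=h_g$.
\IF{$h_t(v_t)=0$, so that $x_t=v_t$ is known,}
\STATE Let $\rho_t=2\eta+(1-2\eta)P_t(x_t)$ and $w_t=\eta\sigma_t/\rho_t$. Give $(x_t,\,w_t-w_t^2)$ to Algorithm~\ref{alg:proper}.
\ENDIF
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{Lower Bound}
The random-label argument of \citet{bps} applies whatever the agents are told. Call their behavior \emph{label-blind} if $v_t$ is conditionally independent of $y_t$ given the past, $x_t$, $h_t$, and anything the learner announces.

\begin{theorem}[Lower bound for every disclosure policy]\label{thm:universal}
For every instance, disclosure policy, label-blind behavior and learner, some fixed sequence of agents forces regret at least $\frac14\sqrt{\min\{D,T\}\,T}$. If $D\ge T$, the sequence can be chosen so that some hypothesis has zero loss.
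\end{theorem}

\begin{corollary}[Characterization for revealed classifiers]
$\Rrev=o(T)$ if and only if $D<\infty$. The same condition characterizes sublinear expected mistakes on realizable sequences. For $D\le T$, no disclosure policy facing label-blind agents improves on $\Rrev$ by more than a factor $36\sqrt{\ln(T/D)+7}$.
\end{corollary}

Without manipulation the regret is $\Theta(\sqrt{DT})$ \citep{alon}, so Theorem~\ref{thm:universal} is sometimes tight. The next theorem shows that Theorem~\ref{thm:rev-upper} is sometimes tight too. Hence neither bound can be improved, beyond constants, in terms of $D$ and $T$ alone.

\begin{theorem}[The logarithm is necessary]\label{thm:log}
For all $1\le D\le T$ there is a finite instance with $\ld(\cH)=\ld(\cH^G)=D$ and $\Rrev=\Omega(\sqrt{DT\log(eT/D)})$.
\end{theorem}

In the construction, a classifier that avoids obvious errors can test only one of $K$ candidate hypotheses per round. The adversary adds label noise to each candidate in proportion to the probability that it is tested. Concentrating on a promising candidate then yields no extra information, and the learner has to collect all $\log K$ bits at the same slow rate. Both lower bounds are proved in Appendix~\ref{app:rev-lower}.

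\section{Hidden Classifiers and Responses to History}\label{sec:hid}
We now turn to the $\hidden$ model. For $h\in\cH$, define its \emph{completion}
\[
\bar h(v)=\min_{x\in\Nin[v]}h^G(x).
\]
We have $h\le\bar h$, and $\bar h(v)\le h^G(x)$ whenever $v\in\Nout[x]$. So $\bar h$ is the most permissive classifier with the same effective classifier as $h$.

\begin{definition}[Dominant manipulation]\label{def:dominant}
A node $v\in\Nout[x]$ is \emph{dominant for $x$} if $v\in\BR_{\bar h}(x)$ for every $h\in\cH$. Equivalently, $\bar h(v)=h^G(x)$ for every $h\in\cH$.
\end{definition}

Every node has a dominant manipulation when $G$ has only loops. The same holds when the hypotheses are nested, as cutoffs on a fixed score are, and out-neighborhoods are finite. On the other hand, take a path on three nodes with edges in both directions, and let $\cH$ consist of the indicators of the two endpoints. The middle node has no dominant manipulation.

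\subsection{Upper Bound}
\begin{theorem}[Upper bound on $\Rhid$]\label{thm:dom-upper}
If $D\le T$ and every node has a dominant manipulation, then $\Rhid\le2\sqrt{\Lambda T}+(D+2)m$.
\end{theorem}

The learner spends $(D+2)m$ rounds creating a history under which agents strictly prefer dominant moves, and afterwards deploys only completions. From then on, the agents obtain the outcomes they would obtain by seeing the classifier, and their moves reveal the loss of every hypothesis. See Appendix~\ref{app:dom-upper}.

Without dominant manipulations, learning is still possible against oblivious adversaries on graphs of bounded degree.

\begin{theorem}[Upper bound on $\Robl$]\label{thm:obl-upper}
If $D\le T$ and $C_G=\kin^3\kout^22^{\kout}$ is finite, then
$\Robl=O\big((C_G^2\,\Lambda\,m)^{1/3}\,T^{2/3}\big)$.
\end{theorem}

Here rejected agents need not stay put, so the learner may never see an original feature vector. Our algorithm occasionally spends $2m$ rounds installing a random preference order in the agents' memory. By inclusion--exclusion, one response to that order gives an unbiased loss estimate for all hypotheses. See Appendix~\ref{app:obl-upper}.

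\subsection{Lower Bound}
\begin{theorem}[Lower bound on $\Rhid$]\label{thm:dom-lower}
Suppose that all out-neighborhoods are finite and some node has no dominant manipulation. Then there is $c=c(\cH,G)>0$ such that $\Rhid\ge cT-1$ for every $\gamma$ and $T$. The bound holds for every tie-breaking rule, even one chosen by the learner. If $\kout<\infty$, one can take $c=1/(2\kout^3)$.
\end{theorem}

Let $x$ be such a node. Whichever move $v$ the history favors for $x$, some other agent can also reach $v$, and some hypothesis accepts $x$ while rejecting that agent. The adversary sends $x$ with a positive label and the other agent with a negative label. The learner can separate the two only by drawing the negative agent to a node that it then rejects. A potential argument shows that each rejection of $x$ buys only a bounded number of such rounds. See Appendix~\ref{app:dom-lower}. Together with Theorems~\ref{thm:universal} and~\ref{thm:dom-upper}, this gives our second characterization.

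\begin{corollary}[Characterization for hidden classifiers]
Fix $\gamma\in(0,1)$ and an instance with finite out-neighborhoods. If $D<\infty$ and every node has a dominant manipulation, then $\Rhid=\widetilde\Theta(\sqrt T)$. Otherwise $\Rhid=\Theta(T)$.
\end{corollary}

Hiding has a polynomial cost even if the agents are fixed in advance.

\begin{theorem}[Lower bound on $\Robl$]\label{thm:obl-lower}
There is an absolute constant $n_0$ with the following property. For every $D\ge1$ there is an instance with $\ld(\cH)=\ld(\cH^G)=D$ and $\kin,\kout\le6$ such that, for all $\gamma$ and $T\ge n_0Dm$,
\[
\Robl=\Omega\big((Dm)^{1/3}(T/\log T)^{2/3}\big).
\]
This holds even if ties are broken by a fixed order on the nodes.
\end{theorem}

The proof, in Appendix~\ref{app:obl-lower}, uses copies of the following \emph{six-node instance}. The nodes $Q=\{z,q_0,q_+,q_-\}$ form a complete directed graph. There are two more nodes $p_+$ and $p_-$, and edges $q_a\to p_a$ and $q_0\to p_a$ for $a\in\{+,-\}$. The two hypotheses are the indicators of $p_+$ and $p_-$. The learner sees the loss only of the hypothesis that the agents currently favor, and changing their preference is costly. This embeds a bandit problem with switching costs.

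\section{Learning Agents}\label{sec:learning}
\citet{sxy} also ask what happens when agents run learning algorithms, such as the mean-based algorithms of \citet{braverman}. In the agnostic setting we can treat the standard examples together, with no assumption on the agents' regret.

\begin{definition}[Ranking-based agents]
Agents on a finite graph are \emph{ranking-based} if in each round they draw a strict order on $\cX$ and move to the highest node of $\Nout[x_t]$. The law of the order is determined by the past. Given the past, the order is independent of $(h_t,x_t,y_t)$.
\end{definition}

This covers $\hidden$ agents and fictitious play with a fixed tie-breaking order, Follow-the-Perturbed-Leader with fresh noise, and $\epsilon$-Greedy. It also covers Multiplicative Weights, which ranks nodes by their scores plus Gumbel noise, and Bayesian agents who share a posterior over the classifier.

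\begin{theorem}\label{thm:ranking}
On the six-node instance, for any ranking-based agents and any learner, an adaptive adversary forces regret at least $T/6$.
\end{theorem}

The proof is in Appendix~\ref{app:ranking}. If the classifier is revealed, a two-armed bandit algorithm \citep{auer} has regret $\widetilde O(\sqrt T)$ on this instance under any tie-breaking rule. The separation therefore comes from hiding and not from tie-breaking.

\section{Discussion and Future Directions}
With randomized learners and no realizability assumption, the comparison between the two policies is one-sided. Revealing the classifier is nearly minimax optimal on every instance. Hiding it gains at most a factor $O(\sqrt{\log T})$. Against adaptive adversaries and with finite out-neighborhoods, hiding also rules out learning unless all agents have dominant manipulations.

Several questions remain. We do not know which instances require the logarithm in Theorem~\ref{thm:rev-upper}, or whether the exponential dependence on $\kout$ in Theorem~\ref{thm:obl-upper} is needed. Our dichotomy does not cover infinite out-neighborhoods. For realizable sequences with revealed classifiers, we determine when sublinear mistakes are possible but not the optimal rate on each instance. Finally, our algorithms are not computationally efficient and assume a known graph.

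\appendix
\section{Omitted Proofs from Section~\ref{sec:rev}}
\subsection{Proof of Lemma~\ref{lem:proper}}\label{app:proper}
We use the following minimax theorem \citep[Corollary~7]{hlm}. If a nonempty class $\mathcal B\subseteq\{0,1\}^\cX$ has finite Littlestone dimension, then
\[
\inf_P\sup_{x\in\cX}\E_{f\sim P}f(x)=\sup_\mu\inf_{f\in\mathcal B}\E_{x\sim\mu}f(x),
\]
where $P$ and $\mu$ range over finitely supported distributions on $\mathcal B$ and $\cX$.

\begin{proof}
Apply the minimax theorem to $\mathcal B=\{g\oplus f_V:g\in V\}$, which has the same dimension as $V$. If $V$ is not settled, the left side is at least $2\epsilon$, so a distribution $\mu_V$ satisfying \eqref{eq:split} exists. Each split produces finitely many classes of smaller dimension, and singletons are settled. Thus splitting terminates.

Fix $g\in\cF$. Let $W$ be the total weight in the list, and let
\[
\Psi=\sum_{(V,\omega):\,g\in V}\omega\,\epsilon^{\ld(V)}\le W.
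\]
Initially $W=1$ and $\Psi=\epsilon^D$. A split does not increase $W$. It does not decrease $\Psi$ either: by \eqref{eq:split}, the classes containing $g$ retain at least an $\epsilon$ fraction of the weight, and their dimension drops by at least one.

Now consider an update with input $(x,u)$ and a pair with $g\in V$. If $g(x)=f_V(x)$, the weight is multiplied by $e^{-ug(x)}$ and the dimension does not increase. Otherwise the weight is multiplied by $\epsilon e^{-ug(x)}$ and the dimension drops. So $\Psi$ is multiplied by at least $e^{-ug(x)}$. In particular, the list never becomes empty.

Let $p$ be the weighted average of $f_V(x)$ just before the update, so that $|p-P_s(x)|\le2\epsilon$. For $|u|\le1$ we have $e^{-u}\le1-u+u^2$ and $|u-u^2|\le2$. Hence the update multiplies $W$ by at most
\[
1-p+pe^{-u}+e\epsilon\le1-(u-u^2)p+e\epsilon\le\exp\big(-(u-u^2)P_s(x)+7\epsilon\big).
\]
Comparing $\ln\Psi$ with $\ln W$ at the end gives
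\[
D\ln\epsilon-\sum_su_sg(x_s)\le-\sum_s(u_s-u_s^2)P_s(x_s)+7\epsilon T.
\]
Since $\epsilon=D/T$, this is the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rev-upper}}\label{app:rev-upper}
\begin{proof}
If $\eta>1/4$, the claimed bound exceeds $T$, so assume $\eta\le1/4$. For the analysis, define $\rho_t=2\eta+(1-2\eta)P_t(x_t)$ in every round, and set $w_t=0$ when the agent is accepted. Let $\E_t$ denote expectation given the past and $(x_t,y_t)$. The agent is rejected with conditional probability $\rho_t$, whatever the tie-breaking. Therefore
\begin{equation}\label{eq:moments}
|w_t|\le\tfrac12,\qquad\E_tw_t=\eta\sigma_t,\qquad P_t(x_t)\,\E_tw_t^2=\eta^2P_t(x_t)/\rho_t\le2\eta^2.
\end{equation}
The input $u_t=w_t-w_t^2$ has $|u_t|\le\frac32|w_t|\le1$, so $u_t-u_t^2\ge w_t-4w_t^2$. Apply Lemma~\ref{lem:proper} to the rejected rounds. As the other rounds have $w_t=0$, every realization and every $g\in\cF$ satisfy
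\begin{equation}\label{eq:path}
\sum_t(w_t-4w_t^2)P_t(x_t)-\eta\sum_t\sigma_tg(x_t)\le\Lambda+Z,
\quad\text{where } Z=\sup_{f\in\cF}\sum_t(w_t-w_t^2-\eta\sigma_t)f(x_t).
\end{equation}

\paragraph{Bounding $\E Z$.}
We use the experts of \citet{bps}. They appear only in the analysis, so they may depend on features that the learner never sees. For $I\subseteq[T]$ with $|I|\le D$, start with $V=\cF$. In a round $t\notin I$, put $e^I_t=f_V(x_t)$. In a round $t\in I$, put $e^I_t=1-f_V(x_t)$ and replace $V$ by $V^{x_t}$. (Set $f_\emptyset\equiv0$.) Then $e_t^I$ depends only on $x_1,\dots,x_t$. Every $f\in\cF$ agrees with some expert in all rounds: put $t$ in $I$ exactly when $f(x_t)\ne f_V(x_t)$, which lowers the dimension each time. There are at most $(eT/D)^D$ experts.

Since $e^{w-w^2}\le1+w$ for $w\ge-1/2$, and $e_t^I\in\{0,1\}$,
\[
\E_t\exp\big((w_t-w_t^2-\eta\sigma_t)e_t^I\big)\le(1+\eta\sigma_te_t^I)\exp(-\eta\sigma_te_t^I)\le1.
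\]
Iterating over $t$ and summing over $I$ gives $\E e^Z\le(eT/D)^D$. By Jensen's inequality, $\E Z\le\Lambda$.

\paragraph{Deriving the regret bound.}
Maximize \eqref{eq:path} over $g$, take expectations, and use \eqref{eq:moments}:
\[
\E\Big[\sum_t\sigma_tP_t(x_t)-\min_{g\in\cF}\sum_t\sigma_tg(x_t)\Big]\le\frac{2\Lambda}{\eta}+8\eta T.
\]
The learner's conditional expected loss is $(1-y_t)+\sigma_t\rho_t$, and $|\rho_t-P_t(x_t)|\le2\eta$. By \eqref{eq:loss}, the regret is at most $2\Lambda/\eta+10\eta T=4\sqrt{5\Lambda T}\le9\sqrt{\Lambda T}$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:universal} and~\ref{thm:log}}\label{app:rev-lower}
\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $d=\min\{D,T\}$ and take a tree of depth $d$ shattered by $\cH^G$. Divide the rounds into $d$ blocks, each of length at least $T/(2d)$. In each block, present the current node of the tree with independent uniform labels, and then descend along the majority label. This sequence does not depend on the learner.

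By label-blindness, the learner's expected loss is $T/2$. Some member of $\cH^G$ agrees with all the majority labels. By Khintchine's inequality, its expected loss in a block of length $\ell$ is at most $\ell/2-\sqrt{\ell/8}$. The expected regret is therefore at least $d\sqrt{T/(16d)}=\frac14\sqrt{dT}$, and some fixed sequence attains this. If $d=T$, every block has length one and the sequence is realizable.
\end{proof}

The \emph{$D$-fold product} of an instance is the disjoint union of $D$ copies of its graph, where a hypothesis chooses one original hypothesis in each copy. The dimensions of both the class and the effective class add over copies.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We first take $D=1$, an integer $K\ge16$ and any horizon $T\ge K^3$, and prove a bound of $\Omega(\sqrt{T\ln K})$.

\paragraph{The instance.}
The nodes are $z,q_0,\dots,q_K,p_1,\dots,p_K$. There are edges $z\to q_i$ for all $i$, and $q_i\to p_j$ for all $j\ne i$. For $i\in[K]$, let $h^i$ be the indicator of $p_i$. Its effective classifier accepts exactly $p_i$ and the nodes $q_j$ with $j\ne i$. Each node either has the same label under all hypotheses or singles out one of them, so both dimensions equal $1$. Agents stay put when that is optimal, and otherwise follow a fixed order that prefers $p_j$ with smaller $j$.

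Call a classifier \emph{plain with index $j$} if it is zero on $z,q_0,\dots,q_K$ and $p_j$ is its positive node of smallest index. Call every other classifier \emph{wasteful}. After manipulation, a wasteful classifier accepts the agent at $z$ or rejects the agent at $q_0$.

\paragraph{The adversary.}
Given the transcript $(h_s,v_s,y_s)_{s<t}$, let $\pi_t(j)$ be the probability that $h_t$ is plain with index $j$, and let $\nu_t$ be the probability that it is wasteful. Define a probability vector on $[K]$ and a gap by
\[
a_t(j)=\frac{\pi_t(j)}2+\frac{1+\nu_t}{2K},\qquad\delta=\sqrt{\frac{\ln K}{1000\,T}}\le\frac1K.
\]
For $i\in\{0,\dots,K\}$, adversary $i$ draws the agent with the following probabilities:
\[
(z,0):\tfrac14,\qquad(q_0,1):\tfrac38-\delta,\qquad(q_0,0):\tfrac18,\qquad(q_j,y):\tfrac18a_t(j)\ \text{ for }j\in[K],\,y\in\{0,1\},
\]
with the remaining mass $\delta$ added to $(q_i,0)$. Let $\PP_i$ be the resulting law of the transcript.

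For $i\ge1$, the expected excess loss of a classifier $h$ over $h^i$ is
\[
\tfrac14h^G(z)+(\tfrac14-\delta)\big(1-h^G(q_0)\big)+\delta\,h^G(q_i).
\]
This is nonnegative. It is at least $1/8$ if $h$ is wasteful, and at least $\delta$ unless $h$ is plain with index $i$. Draw $i$ uniformly from $[K]$ and let $R$ be the expected regret against $h^i$. Suppose for contradiction that $R\le\delta T/2$. Then $\E\sum_t\nu_t\le4\delta T$.

\paragraph{The information bound.}
Given the same transcript, the agent distributions of adversaries $i$ and $0$ differ only in whether the mass $\delta$ lies on $(q_i,0)$ or on $(q_0,0)$. Their KL divergence is at most their $\chi^2$ divergence, which is at most $8\delta^2/a_t(i)+8\delta^2\le16\delta^2/a_t(i)$. If $h_t$ is plain with index $j\ne i$, both $q_i$ and $q_0$ move to $p_j$, and the observation has the same law under the two adversaries. The chain rule and data processing give
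\[
\KL(\PP_i\|\PP_0)\le\E_{\PP_i}\sum_t\frac{16\delta^2(\pi_t(i)+\nu_t)}{a_t(i)}\le32\delta^2\Big(T+K\,\E_{\PP_i}\sum_t\nu_t\Big).
\]
The average over $i$ is at most $32\delta^2T(1+4K\delta)\le0.16\ln K$. This average bounds the mutual information between $i$ and the transcript. Let $J$ be the index of the classifier in a uniformly random round, with $J=0$ if it is wasteful. Fano's inequality gives $\Pr[J=i]\le0.16+\ln2/\ln K\le0.41$. Hence $R\ge0.59\,\delta T$, a contradiction. So $R>\delta T/2=\Omega(\sqrt{T\ln K})$.

\paragraph{General $D$.}
If $T/D\ge16^3$, take the $D$-fold product with $K=\lfloor(T/D)^{1/3}\rfloor$. Play the copies in consecutive phases of length at least $\lfloor T/D\rfloor$, with independent hidden indices. Conditionally on earlier phases, the argument above applies to the current phase, and the regrets add. If $T/D<16^3$, take the product with $K=16$ and apply Theorem~\ref{thm:universal}.
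\end{proof}

\section{Omitted Proofs from Section~\ref{sec:hid}}
\subsection{Proof of Theorem~\ref{thm:dom-upper}}\label{app:dom-upper}
\begin{proof}
Define the \emph{type} of $x$ as $\{h\in\cH:h^G(x)=1\}$. Suppose that $x_1,\dots,x_r$ have strictly increasing types. For $2\le i\le r$, choose a hypothesis that lies in the type of $x_i$ but not in that of $x_{i-1}$. Its effective classifier accepts $x_j$ exactly when $j\ge i$. Binary search over these thresholds shatters a tree of depth $\lfloor\log_2(r-1)\rfloor$. Hence $r\le2^{D+1}$.

If $v$ is dominant for some node $x$, then $S_v=\{h:\bar h(v)=1\}$ is the type of $x$. In this case let the \emph{rank} of $v$ be the largest number of types in a strictly increasing chain that ends at $S_v$. Give all other nodes rank $0$. Every rank has at most $D+2$ binary digits.

Fix $x$. Let $v^\star$ be dominant for $x$, and let $v\in\Nout[x]$ not be dominant for $x$. Then $\bar h(v)\le\bar h(v^\star)$ for all $h\in\cH$, with strict inequality for some $h$. So either $v$ has rank $0$ or $S_v\subsetneq S_{v^\star}$ are both types. In either case $v$ has smaller rank than $v^\star$.

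The learner begins by deploying each of the $D+2$ digits of the rank, viewed as a classifier, for $m$ rounds, starting with the least significant. Since $\theta<1/2$, the resulting score is strictly increasing in the rank. In particular $b_t(v^\star)>b_t(v)$. From then on the learner deploys only completions, which preserve this strict inequality because $b_{t+1}=\gamma b_t+h_t$. Thus every later $v_t$ is dominant for $x_t$.

In each later round, the learner draws $g$ from the output $P_t$ of Algorithm~\ref{alg:proper} and deploys $\bar h_g$. By dominance, its loss is \eqref{eq:loss}. It then chooses any $x_t'$ for which $v_t$ is dominant. This node has the same type as $x_t$, so all members of $\cF$ take the same value on $x_t'$ as on $x_t$. The learner gives $(x'_t,\eta\sigma_t)$ to Algorithm~\ref{alg:proper}, where $\eta=\sqrt{\Lambda/T}$. We may assume $\eta\le1$, since otherwise the bound is trivial. By Lemma~\ref{lem:proper}, every realization and every $g\in\cF$ satisfy
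\[
\sum_{t>(D+2)m}\sigma_t\big(P_t(x_t)-g(x_t)\big)\le\Lambda/\eta+\eta T=2\sqrt{\Lambda T}.
\]
The initial rounds add at most $(D+2)m$ to the regret.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:obl-upper}}\label{app:obl-upper}
\begin{proof}
Let $\Gamma(v)=\bigcup_{x\in\Nin[v]}\Nout[x]$. Then $|\Gamma(v)|\le\kin\kout$, and $u\in\Gamma(v)$ if and only if $v\in\Gamma(u)$. So each node shares a set $\Gamma(v)$ with fewer than $K=(\kin\kout)^2$ other nodes. Greedy coloring gives a $K$-coloring of $\cX$ that is injective on every $\Gamma(v)$. We also choose one \emph{representative} from each set of nodes with the same out-neighborhood. Every $g\in\cF$ takes the same value on a node and on its representative.

\paragraph{A probe.}
Draw a uniform color $c$ and an independent uniform sign for every color. Let $s_u$ be the sign of the color of $u$. Let $S_1$ be the set of nodes of color $c$, and let $S_2=\{u\notin S_1:s_u=-1\}$. Deploy the indicator of $S_1\cup S_2$ for $m$ rounds, and then the indicator of $S_2$ for $m$ rounds. In the next round $\tau$, whatever the earlier history, $(1-\gamma)b_\tau$ is at least $1-\theta^2$ on $S_2$, lies in $[\theta-\theta^2,\theta]$ on $S_1$, and is at most $\theta^2$ elsewhere. Since $\theta<1/2$, agents strictly prefer $S_2$ to $S_1$, and $S_1$ to the remaining nodes.

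Let $\cU_v$ be the family of sets $U$ with $\Nout[v]\subseteq U\subseteq\Nout[x]$ for some $x$. Any such $x$ lies in $\Nin[v]$. Hence these sets lie in $\Gamma(v)$, and there are at most $\kin2^{\kout-|\Nout[v]|}$ of them. If $v$ is a representative of color $c$, define
\[
\xi(v)=K\,2^{|\Nout[v]|-1}\sum_{U\in\cU_v}(-1)^{|U\setminus\Nout[v]|}\prod_{u\in U\setminus\{v\}}s_u,
\]
and otherwise let $\xi(v)=0$. Then $|\xi(v)|\le C_G$. We claim that, for a fixed agent $x_\tau$,
\begin{equation}\label{eq:unbiased}
\E[\xi(v_\tau)g(v_\tau)]=g(x_\tau)\qquad\text{for all }g\in\cF.
\end{equation}
Write $N=\Nout[x_\tau]$ and fix a representative $v\in N$. Note that $N\subseteq\Gamma(v)$. The event that $v_\tau=v$ and $v$ has color $c$ occurs exactly when $v$ has color $c$ and $s_u=1$ for all $u\in N\setminus\{v\}$. It has probability $2^{1-|N|}/K$, regardless of tie-breaking. Given this event, the signs on $\Gamma(v)\setminus N$ are independent and uniform, so the product indexed by $U$ has mean $\ind{U\subseteq N}$. Therefore
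\[
\E\big[\xi(v)\ind{v_\tau=v}\big]=2^{|\Nout[v]|-|N|}\sum_{U:\ \Nout[v]\subseteq U\subseteq N}(-1)^{|U\setminus\Nout[v]|}=\ind{\Nout[v]=N}.
\]
Exactly one representative has out-neighborhood $N$, and it lies in $N$ because of its loop. This proves \eqref{eq:unbiased}.

\paragraph{The algorithm.}
We explore once per block, as \citet{aby} do for revealed classifiers. Let $R=(C_G^2\Lambda mT^2)^{1/3}$, and assume $R<T$, as otherwise there is nothing to prove. Use $n=\lfloor T/B\rfloor$ blocks of length $B=\lceil3mT/R\rceil$, so that $3m\le B\le4mT/R$. Call the last $B-2m$ rounds of a block its \emph{core}.

In block $j$, draw $g_j$ from the current output $P_j$ of Algorithm~\ref{alg:proper}, and draw $\tau$ uniformly from the core. Run a probe in the $2m$ rounds before $\tau$, and deploy $h_{g_j}$ in all other rounds of the block. At the end of the block, give $(v_\tau,\eta\sigma_\tau\xi(v_\tau)/C_G)$ to Algorithm~\ref{alg:proper}, where $\eta=\min\{1,\sqrt{\Lambda/n}\}$.

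Once a classifier has been deployed for $m$ consecutive rounds, $(1-\gamma)b_t$ is at least $1-\theta$ on its positive nodes and at most $\theta$ on the others, so agents best respond to it. Hence the learner's loss is given by \eqref{eq:loss} with $g=g_j$ in all but $3m$ rounds of the core.

Let $g^\star$ be optimal for the fixed agent sequence. By \eqref{eq:unbiased} and Lemma~\ref{lem:proper}, when $n\ge\Lambda$,
\[
\E\sum_{j}\sum_{t\in\text{core of }j}\sigma_t\big(P_j(x_t)-g^\star(x_t)\big)\le\frac{BC_G}\eta(\Lambda+\eta^2n)=2BC_G\sqrt{\Lambda n}.
\]
When $n<\Lambda$, the final bound holds trivially. Adding the exceptional rounds and the rounds after the last block, the regret is at most
\[
5mT/B+2C_G\sqrt{\Lambda TB}+\min\{B,T\}=O(R),
\]
where we used $\min\{B,T\}\le\sqrt{BT}\le C_G\sqrt{\Lambda TB}\le 2R$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:dom-lower}}\label{app:dom-lower}
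\begin{proof}
Let $x$ have no dominant manipulation, and put $k=|\Nout[x]|$. By the definition of the completion, for each $v\in\Nout[x]$ there are $z_v\in\Nin[v]$ and $f_v\in\cH^G$ with $f_v(x)=1$ and $f_v(z_v)=0$. Let $U=\bigcup_{v\in\Nout[x]}\Nout[z_v]$, a finite set, and let $\delta=1/(|U|+1)$.

In round $t$ the adversary picks any $v_t^\star\in\BR_{b_t}(x)$, which requires only the past classifiers. It presents $(x,1)$ with probability $1-\delta$ and $(z_{v_t^\star},0)$ with probability $\delta$.

Let $r_t$ indicate that $h_t$ is zero on \emph{all} of $\BR_{b_t}(x)$. Let $r_t'$ indicate that $h_t$ is zero on \emph{some} node of $\BR_{b_t}(z_{v_t^\star})$. However ties are broken, the learner's expected loss given the past and $h_t$ is at least $(1-\delta)r_t+\delta(1-r'_t)$. We claim that every sequence of classifiers satisfies
\begin{equation}\label{eq:decoy}
\sum_tr_t'\le|U|\Big(1+\sum_tr_t\Big).
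\end{equation}

Let $a_t=\max_{v\in\Nout[x]}b_t(v)$ and $d_t(u)=b_t(u)-a_t$. Since $a_{t+1}\ge\gamma a_t+1-r_t$,
\[
d_{t+1}(u)\le\gamma d_t(u)+r_t-(1-h_t(u)).
\]
The function $\varphi(d)=\max\{\lfloor d\rfloor+1,0\}$ is nondecreasing. It satisfies $\varphi(\gamma d)\le\varphi(d)$ and $\varphi(d+1)\le\varphi(d)+1$ for all $d$, and $\varphi(d-1)=\varphi(d)-1$ for $d\ge0$. Hence $\varphi(d_{t+1}(u))\le\varphi(d_t(u))+r_t$ for every $u$.

If $r'_t=1$, some $u\in U$ has $h_t(u)=0$ and is a best response of $z_{v_t^\star}$. That agent can reach $v_t^\star$, so $d_t(u)\ge0$. For this $u$ we get the stronger bound $\varphi(d_{t+1}(u))\le\varphi(d_t(u))+r_t-1$. Thus $\Phi_t=\sum_{u\in U}\varphi(d_t(u))$ satisfies
\[
\Phi_{t+1}\le\Phi_t+|U|\,r_t-r_t'.
\]
Since $\Phi_1=|U|$ and $\Phi_{T+1}\ge0$, claim \eqref{eq:decoy} follows.

Because $1-\delta=\delta|U|$, the claim implies that the learner's expected loss is at least $\delta T-\delta|U|\ge\delta T-1$. Each of the $k$ comparators $f_v$ is correct on $(x,1)$, and at least one is correct on each negative agent. So the best of them has expected loss at most $\delta T(1-1/k)$. The regret is at least $\delta T/k-1$. Finally, $k(|U|+1)\le2\kout^3$.
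\end{proof}

\subsection{Proof of Theorem~\ref{thm:obl-lower}}\label{app:obl-lower}
The random walk and the way its information is charged to switches come from \citet{ddkp}. The variance scaling that gives $(T/\log T)^{2/3}$ also appears in \citet{gan}, and \citet{cheng} study switching costs with extra observations. We give the full argument because our learner can switch cheaply, and see both losses, while the agents are nearly indifferent.

\begin{proof}
We first prove regret $\Omega(m(n/\log n)^{2/3})$ on the six-node instance over $n\ge n_0$ blocks of $m$ rounds, starting from arbitrary scores. We identify $\pm$ with $\pm1$.

\paragraph{The agent sequence.}
Let $r=\lfloor\log_2n\rfloor+1$ and $\epsilon=c(nr^2)^{-1/3}$, where $c\le1/8$ is a small constant. Choose $n_0$ so that $\epsilon n\ge8$ for all $n\ge n_0$. For $j\in[n]$, let $j^-$ be $j$ minus the largest power of two dividing $j$. Set $W_0=0$ and $W_j=W_{j^-}+\zeta_j$, with independent $\zeta_j\sim\mathcal N(0,1/(512r))$. Each $W_j$ is a sum of at most $r$ increments, so $\Pr[|W_j|>1/8]\le1/8$ by Chebyshev's inequality. Also, each integer lies in at most $r$ of the intervals $[j^-,j)$, because intervals of the same length are disjoint.

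Draw a uniform sign $\chi$, and let $\lambda_j(a)=\frac12+W_j-\epsilon\chi a$ for $a=\pm$. Draw independent bits $\beta_j(a)$ whose means are $\lambda_j(a)$ clipped to $[\frac14,\frac34]$. In each round of block $j$, draw an agent independently according to the following weights, which total $260$:
\begin{itemize}
\item weight $86$ on each of $(z,0)$ and $(q_0,1)$;
\item weight $43$ on each of $(p_+,0)$ and $(p_-,0)$;
\item for each $a=\pm$, weight $1$ on $(q_{-a},1)$ if $\beta_j(a)=1$, and on $(q_0,1)$ otherwise.
\end{itemize}
This sequence is oblivious. The indicator of $p_a$ misclassifies weight $43+\beta_j(a)$.

\paragraph{The loss in one round.}
The scores and the tie-breaking order rank the nodes. Let $p_{A_t}$ be the higher of $p_+$ and $p_-$, and let $o_t$ be the highest node of $Q$. Put $I_t=0$ if $h_t(p_{A_t})=1$ and $h_t(p_{-A_t})=h_t(o_t)=0$, and put $I_t=1$ otherwise.

If $I_t=0$, the agent $p_{A_t}$ is accepted and the agent $q_{-A_t}$ is rejected, so the misclassified weight is at least $43+\beta_j(A_t)$. If $I_t=1$, it is at least $86$. Indeed, if $h_t(o_t)=1$, then $z$ is accepted. If $h_t(o_t)=h_t(p_{A_t})=0$, then $q_0$ is rejected. In the remaining case both $p_+$ and $p_-$ are accepted. So the misclassified weight is always at least $43+\beta_j(A_t)+42I_t$.

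\paragraph{The cost of switching.}
Call a block \emph{mixed} if $A_{t+1}\ne A_t$ for some round $t$ in it, and let $M$ count the mixed blocks. For $\Delta_t=b_t(p_+)-b_t(p_-)$ we have $A_t\Delta_t=|\Delta_t|$, and hence
\[
|\Delta_{t+1}|\ge A_t\Delta_{t+1}\ge\gamma|\Delta_t|+1-2I_t.
\]
If $A_{t+1}\ne A_t$, unrolling this gives $0\ge A_t\Delta_{t+1}\ge\sum_{s=1}^t\gamma^{t-s}(1-2I_s)$. If also $t\ge m$, then
\[
\sum_{s=1}^t\gamma^{t-s}I_s\ge\frac{1-\theta}{2(1-\gamma)}\ge\frac m7.
\]
Sum this over one switching round from each mixed block other than block $1$. Each $I_s$ receives total coefficient at most $1+\sum_{i\ge0}\theta^i\le3$. Therefore $\sum_sI_s\ge m(M-1)/21$.

Let $\alpha_j$ be the value of $A_t$ in the first round of block $j$. Replacing $A_t$ by $\alpha_j$ changes $\sum_t\beta_j(A_t)$ by at most $m$ per mixed block. So the expected regret $R$ against the indicator of $p_\chi$ satisfies
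\begin{equation}\label{eq:switch}
\frac{260R}m\ge\sum_{j=1}^n\E[\beta_j(\alpha_j)-\beta_j(\chi)]+\E M-2.
\end{equation}
Given $\chi$ and the walk, $\alpha_j$ is independent of the bits of block $j$. No clipping occurs when $|W_j|\le1/8$. Thus each summand in \eqref{eq:switch} is nonnegative and at least $2\epsilon(\Pr[\alpha_j\ne\chi]-1/8)$.

\paragraph{The information bound.}
The agents $q_{A_t}$ and $q_0$ move to the same node. Hence the law of the observation in round $t$ depends on the bits only through $\beta_j(A_t)$. Enlarge the transcript as follows. At the start of block $j$, record $\lambda_j(\alpha_j)$ and then $\beta_j(\alpha_j)$. At the first round of the block with $A_t\ne\alpha_j$, if there is one, record $\beta_j(-\alpha_j)$. Let $\PP_\pm$ be the law of this transcript given $\chi=\pm$. In the chain rule for $\KL(\PP_+\|\PP_-)$, only two kinds of entries contribute.

The first is $\lambda_j(\alpha_j)$. With the conventions $\alpha_0=0$ and $\lambda_0(0)=\frac12$,
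\[
\lambda_j(\alpha_j)=\lambda_{j^-}(\alpha_{j^-})+\zeta_j-\epsilon\chi(\alpha_j-\alpha_{j^-}),
\]
and $\zeta_j$ is independent of $\chi$ and the earlier transcript. This entry contributes $0$ if $\alpha_j=\alpha_{j^-}$, and at most $(4\epsilon)^2\cdot256r$ otherwise. The latter case requires $j^-=0$ or a mixed block in $[j^-,j)$, so it occurs at most $r(M+1)$ times.

The second is $\beta_j(-\alpha_j)$, which is recorded at most $M$ times. Its conditional means under the two laws lie in $[\frac14,\frac34]$ and differ by at most $4\epsilon$, so it contributes $O(\epsilon^2)$. Altogether, for an absolute constant $C$,
\[
\KL(\PP_+\|\PP_-)\le Cr^2\epsilon^2\big(\E[M\mid\chi=+]+1\big).
\]

If $\E M\ge\epsilon n$, the right side of \eqref{eq:switch} is at least $\epsilon n-2$. Otherwise the divergence is at most $3Cr^2\epsilon^3n=3Cc^3$, which is at most $1/8$ for small $c$. Pinsker's inequality then bounds the total variation distance by $1/4$, so $\Pr[\alpha_j\ne\chi]\ge3/8$ for every $j$. The right side of \eqref{eq:switch} is then at least $\epsilon n/2-2$. In both cases $R=\Omega(m\epsilon n)=\Omega(m(n/\log n)^{2/3})$.

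\paragraph{General $D$.}
Take the $D$-fold product and $n=\lfloor T/(Dm)\rfloor$. Run independent copies of the construction in consecutive phases. Fill any remaining rounds with $(z,0)$, on which every hypothesis is correct. The argument allowed arbitrary initial scores, so it applies to each phase conditionally on the earlier ones. Adding the regrets and fixing a sequence that attains the average proves the theorem.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:learning}}\label{app:ranking}
\begin{proof}[Proof of Theorem~\ref{thm:ranking}]
Condition on the past, and let $\pi_v$ be the probability that an agent at $q_0$ moves to $v$. Since $\Nout[z]=Q\subseteq\Nout[q_0]$, an agent at $z$ moves to each $v\in Q$ with probability at least $\pi_v$. Choose $\alpha_+\ge\pi_{p_+}$ and $\alpha_-\ge\pi_{p_-}$ with $\alpha_++\alpha_-=1$. The adversary presents $(q_0,1)$ and $(z,0)$ with probability $1/3$ each, and $(p_a,0)$ with probability $\alpha_a/3$. For any value of $h_t$, the expected loss is at least
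\[
\frac13\Big(\sum_v\pi_v(1-h_t(v))+\sum_{v\in Q}\pi_vh_t(v)+\sum_{a=\pm}\pi_{p_a}h_t(p_a)\Big)=\frac13.
\]
Both hypotheses are correct on $(q_0,1)$ and $(z,0)$, and exactly one errs on $(p_a,0)$. The better of the two therefore has expected loss at most $T/6$, and the regret is at least $T/6$.
\end{proof}

\end{document}
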